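\documentclass{llncs}
\usepackage[english]{babel}
\usepackage{amssymb, amsmath}

\newtheorem{claimnum}{Claim}
\title{b-coloring Graphs without 4-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The b-chromatic number $b(G)$ is the largest number of colors in a proper coloring of $G$ in which each color appears on some vertex that sees all the other colors. It is at most $m(G)$, the largest $k$ such that $G$ has $k$ vertices of degree at least $k-1$. The two parameters differ by at most one on graphs of girth at least seven, and by an unbounded amount on graphs of girth four. For girth five, even regular graphs were only known to satisfy a lower bound of about $m(G)/2$. We prove that there is an absolute constant $C$ such that $b(G)\ge m(G)-C$ for every graph $G$ without 4-cycles. Hence, five is the least girth that forces a bounded difference. We also prove that $b(G)=(1-o(1))m(G)$ for graphs with no $K_{2,t}$ subgraph, which gives the asymptotic form of a conjecture of Maffray and Silva.
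\end{abstract}

\section{Introduction}

A proper coloring can be improved whenever all the vertices of some color class can be moved to other classes. Irving and Manlove \cite{IM} gave the name \emph{b-coloring} to the proper colorings that resist this heuristic, and defined $b(G)$ as the largest number of colors in such a coloring. They proved that computing $b(G)$ is $\mathcal{NP}$-hard. They also observed that $b(G)\le m(G)$, where the \emph{$m$-degree} $m(G)$ is the largest $k$ such that $G$ has $k$ vertices of degree at least $k-1$, and they showed that trees satisfy
\begin{equation}\label{eq:tree}
b(G)\ge m(G)-1.
\end{equation}

Much of the later work asks how far this behavior extends. Inequality (\ref{eq:tree}) fails for line graphs of trees \cite{MS}. For that class, Campos and Silva \cite{CS} showed that $b(G)$ can still be computed in polynomial time, and this is now known for every class of bounded clique-width \cite{JLL}. On the positive side, (\ref{eq:tree}) holds for girth at least nine \cite{CFS}, and in fact for girth at least seven \cite{CLS}. Girth four is not enough, since $b(K_{s,s})=2$ and $m(K_{s,s})=s+1$. Girths five and six have remained open. Maffray and Silva conjectured that (\ref{eq:tree}) holds for every graph with no $K_{2,3}$ subgraph (see \cite[Section 4]{CFS}).

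Two special cases show the difficulty. For $d$-regular graphs of girth five other than the Petersen graph, Blidia, Maffray and Zemir \cite{BMZ} conjectured that $b(G)=d+1$. This is known under further hypotheses \cite{BB,DFPRZ}, but the general lower bounds are about $d/2$ \cite{CJ,Sh}. For bipartite graphs of girth at least six in which the vertices of degree at least $m(G)-1$ form one side, Lin and Chang \cite{LC} derived (\ref{eq:tree}) from the Erd\H{o}s--Faber--Lov\'asz conjecture. That conjecture was later proved for large orders by Kang, Kelly, K\"uhn, Methuku and Osthus \cite{KKKMO}. Here, we settle the girth problem up to an additive constant. Throughout, \emph{$F$-free} means having no subgraph isomorphic to $F$, induced or not.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that $b(G)\ge m(G)-C$ for every $C_4$-free graph $G$.
\end{theorem}

\begin{theorem}\label{thm:k2t}
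For every $t\ge2$ and $\delta>0$, every $K_{2,t}$-free graph $G$ with $m(G)$ large enough satisfies $b(G)\ge(1-\delta)m(G)$.
\end{theorem}

By Theorem \ref{thm:main}, the degree sequence of a $C_4$-free graph determines its b-chromatic number up to a constant. Moreover, $b(G')\le b(G)+C$ for every subgraph $G'$ of such a graph, and $b(G)\ge d+1-C$ if $G$ is $d$-regular. No connected graph outside the subgraphs of the graphs $K_{2,t}$ can play the role of $K_{2,t}$ in Theorem \ref{thm:k2t} (Corollary \ref{cor:dich}). Our constant $C$ is large and we do not compute it. In particular, we do not decide whether (\ref{eq:tree}) itself holds for girth five.

We view the neighbors of the intended basis as the edges of a linear hypergraph, in which each vertex must see every color. Compared with the Erd\H{o}s--Faber--Lov\'asz problem, there are two new constraints: disjoint hyperedges may be adjacent in $G$, and the edges inside the basis act as a precoloring. Our outline follows \cite{KKKMO}: large hyperedges are colored first using local sparsity, the small ones by a nibble, and the last ones by a theorem on edge colorings of graphs. The nibble we use is the conflict-avoiding one of Delcourt and Postle \cite{DP22,DP24}; see also \cite{GJKKL}. Shrinking reservoirs come from iterative absorption \cite{GKLO}, absorbers with a flexible part appear in \cite{Mo}, and equalizing coin flips are standard \cite{MR}. To deal with the new constraints, we push the uncolored hyperedges into cells so small that they contain no adjacencies and can be given colors of their own.

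We now fix the terminology and list our tools. As in \cite{CS}, a vertex \emph{realizes} its color if it has a neighbor of every other color, and a \emph{basis} contains one such vertex for each color.

\begin{theorem}[Vu \cite{Vu}]\label{thm:vu}
There is a constant $c_0$ with the following property. If a graph has maximum degree at most $\Delta$ and each neighborhood spans at most $\Delta^2/f$ edges, where $2<f\le\Delta^2$, then its list chromatic number is at most $c_0\Delta/\log f$.
\end{theorem}

\begin{theorem}[Gupta \cite{Gu}]\label{thm:gupta}
The edges of a simple graph of minimum degree at least $k+1$ can be partitioned into $k$ edge covers.
\end{theorem}

The next statement is a special case of the bound of Christofides, K\"uhn and Osthus on edge-disjoint Hamilton cycles \cite[Theorem 7]{CKO}.

\begin{theorem}\label{thm:reg}
For large $N$, a graph on $N$ vertices with minimum degree at least $0.999N$ has a spanning $k$-regular subgraph for every even $k\le0.995N$.
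\end{theorem}

We need the theorem on forbidden submatchings with reserves only for forbidden pairs. We follow its formulation in \cite[Section 2.2]{DP24}.

\begin{theorem}[Delcourt and Postle \cite{DP22,DP24}]\label{thm:dp}
For every $k\ge2$ and $\beta\in(0,1)$ there is $\alpha>0$ such that the following holds for large $D$. Let $G_1$ be a $k$-uniform hypergraph and let $G_2$ be a hypergraph with edges of size at most $k$. Suppose that every edge of $G_2$ has exactly one vertex in $A=V(G_1)\cap V(G_2)$. Let $\Gamma$ be a graph on the edges of $G_1\cup G_2$ that joins only disjoint edges. Assume that:
\begin{enumerate}
\item in $G_1$, all degrees are at most $D$, and those in $A$ are at least $D-D^{1-\beta}$;
\item in $G_2$, the degrees in $A$ are at least $D^{1-\alpha}$, and the others are at most $D$;
\item $\Gamma$ has maximum degree at most $\alpha D\log D$;
\item each of the following is at most $D^{1-\beta}$: the number of edges containing two given vertices; the number of $\Gamma$-neighbors of an edge that contain a given vertex outside it; the number of common $\Gamma$-neighbors of two disjoint edges.
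\end{enumerate}
Then $G_1\cup G_2$ has a matching that covers $A$ and is independent in $\Gamma$.
\end{theorem}

We use the local lemma in the following form. Suppose that each bad event $E$ is determined by a set $v(E)$ of independent variables, and that for each variable $x$,
\begin{equation}\label{eq:lll}
\sum_{E:\,x\in v(E)}2^{|v(E)|}\Pr(E)\le 1/2.
\end{equation}
Then all bad events can be avoided. (Give $E$ the weight $2^{|v(E)|}\Pr(E)$ in the asymmetric local lemma.)

Asymptotics refer to a parameter $n$, and $\kappa=\log^3n$. An event is \emph{likely} if it fails with probability $n^{-\omega(1)}$. We only intersect polynomially many likely events. Let $S$ be a sum of indicators with mean $\mu$. Suppose that the indicators are functions of independent variables, each of which affects $O(\kappa)$ of them. Then the Chernoff bounds hold with the exponent divided by $O(\kappa)$ \cite{GLSS}, so it is likely that
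\begin{equation}\label{eq:conc}
|S-\mu|\le\kappa^2(1+\sqrt\mu).
\end{equation}

Finally, let $e(I,I')$ count the adjacent ordered pairs in $I\times I'$. A graph on at most $2n$ vertices is \emph{$p$-thin} if
\[e(I,I')\le1.02p|I||I'|+\kappa(|I|+|I'|)\quad\mbox{for all vertex sets }I,I'.\]
By the Chernoff bound, $e(I,I')$ exceeds $1.005$ times its mean by $s$ with probability $e^{-\Omega(s)}$ when the edges are independent. A union bound then gives two facts. A random graph with independent edge probabilities at most $1.01p$ is likely to be $p$-thin. If each edge of a $p$-thin graph is kept with probability $q$, it is likely that the result satisfies
\begin{equation}\label{eq:thin}
e(I,I')\le1.03pq|I||I'|+2\kappa(|I|+|I'|)\quad\mbox{for all }I,I'.
\end{equation}

\section{Representation of a b-coloring by demands}\label{sec:rep}

Until the end of Section \ref{sec:rounds}, $G$ is $C_4$-free and $m=m(G)$. Put
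\[\varepsilon=10^{-8},\qquad\eta=\varepsilon^2,\qquad\xi=\eta/100,\qquad\lambda=100/\varepsilon.\]
Let $r$ be a large integer. The integer $\sigma$ will be fixed in Section \ref{sec:rounds} in terms of $r$. We may assume that $m$ is large in terms of all these constants, since smaller values are absorbed by $C$.

\begin{proposition}\label{prop:lin}
In a family of subsets of an $N$-set in which any two members share at most one element, at most $\sqrt N$ members have size at least $2\sqrt N$, and these have total size at most $2N$.
\end{proposition}
\begin{proof}
Any $q$ members have total size at most $N+\binom q2$. This rules out $q=\lfloor\sqrt N\rfloor+1$ members of size at least $2\sqrt N$, and then gives the second bound.\qed
\end{proof}

\begin{lemma}\label{lem:W}
There are disjoint sets $W,Y\subseteq V(G)$, with $n=|W|=m-O(1)$ and $|Y|=O(1)$, such that: each vertex of $W$ has at least $n+\sigma$ neighbors outside $Y$; each vertex outside $Y$ has at most $\xi n$ neighbors in $W$; and each vertex outside $W\cup Y$ has degree less than $m$.
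\end{lemma}
\begin{proof}
Let $W_0$ consist of $m$ vertices of largest degree. They have degree at least $m-1$, and all other vertices have degree at most $m-1$. Let $Y_1$ be the set of vertices with more than $\xi m/2$ neighbors in $W_0$. By Proposition \ref{prop:lin}, $|Y_1|\le4/\xi$. Put $s=\sigma+4/\xi+3$, and take any $Y_2\subseteq W_0$ of size $2s$. Let $Y_3$ be the set of vertices with at least $s$ neighbors in $Y_2$. Since $3s-3>2s$, we have $|Y_3|\le2$.

Set $Y=Y_1\cup Y_2\cup Y_3$ and $W=W_0\setminus Y$. Then $n\le m-2s$, and each vertex of $W$ has at least $m-1-s-4/\xi-2\ge n+\sigma$ neighbors outside $Y$. The other properties are immediate.\qed
\end{proof}

We call the vertices of $W$ \emph{points}. We also use them as the names of $n$ colors, and give color $w$ to the point $w$. Next, we give distinct colors to the vertices of $Y$, each receiving the color of a point not adjacent to it. At most one vertex has more than $2n/3$ neighbors in $W$. If we color this vertex first, the only possible obstacle is that it is adjacent to all of $W$. In that case we give it an extra color, used nowhere else. It then realizes the extra color, and every point sees that color.

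Each point \emph{selects} exactly $n+\sigma$ neighbors outside $Y$, including all those that have another neighbor in $W$. This is possible because there are at most $n-1$ of the latter. Let $X$ be initially the set of selected vertices outside $W$. While some vertex outside $W\cup Y\cup X$ has more than $2m/3$ neighbors in $X$, add it to $X$. Each addition decreases the number of edges leaving $X$ in $G-W-Y$ by more than $m/3$. Hence, at the end, $|X|\le8n^2$.

The vertices of $X$ are the \emph{items}. The \emph{support} $e(x)$ of an item is the set of points that selected it. We say that $x$ \emph{contains} these points, and that its \emph{size} is $|e(x)|$. Either $e(x)=N(x)\cap W$, or $e(x)$ is empty and $x$ has at most one neighbor in $W$. We will often use two consequences of $C_4$-freeness. Two points lie in at most one item. Also, a vertex other than the point $u$ is adjacent to at most one item containing $u$.

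At the start, a point $u$ \emph{demands} every color in $W$ other than $u$ and the points selected by $u$. When an item containing $u$ receives color $c$, the point $u$ stops demanding $c$. If $u$ was not demanding $c$, we count one unit of \emph{waste} at $u$. The \emph{surplus} of $u$ is the number of uncolored items containing $u$ minus the number of colors it demands. It equals $\sigma+1$ minus the waste at $u$. A color is \emph{available} for an uncolored item $x$ if no neighbor of $x$ has it and every point of $e(x)$ demands it.

\begin{lemma}\label{lem:ext}
If the coloring can be properly extended to $X$, with colors in $W$, so that no demand remains, then $b(G)\ge n$.
\end{lemma}
\begin{proof}
An uncolored vertex has at most $2m/3+O(1)$ colored neighbors, so at least $n/4$ colors of $W$ are allowed on it. The uncolored vertices induce a graph of maximum degree less than $m$, in which each neighborhood spans a matching. Theorem \ref{thm:vu} completes the coloring. Every point realizes its color, so this is a b-coloring.\qed
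\end{proof}

\section{Coloring the exceptional items}\label{sec:exc}

Write $d_W(u)$ for the number of neighbors of $u$ in $W$. A point is \emph{crowded} if $d_W(u)\ge2\sqrt n$. Let $U$ be the set of crowded points. By Proposition \ref{prop:lin}, $|U|\le\sqrt n$ and $\sum_{u\in U}d_W(u)\le2n$.

An item $x$ is \emph{heavy} if $\sum_{u\in e(x)\cap U}d_W(u)>2\xi n$. A single point contributes at most $\xi n$ to this sum, and the items containing a given point are otherwise disjoint. Thus, each point lies in at most $2/\xi$ heavy items, and there are $O(\sqrt n)$ heavy items in all. An item is \emph{large} if it is heavy or has size greater than $r$.

\begin{lemma}\label{lem:large}
The large items can be properly colored from a set $P_0\subseteq W$ of $3\lceil\eta n\rceil$ colors so that the items of each color have total size at most $2\xi n$, and the waste at each point is at most a constant $w_0$ that does not depend on $\sigma$.
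\end{lemma}
\begin{proof}
Let $P_0$ be the union of disjoint sets $P_1,P_2,P_3$ of size $\lceil\eta n\rceil$. A large item is \emph{medium} if it is not heavy and has size at most $\sqrt n/r$. Otherwise, it is \emph{wide}.

We begin with the medium items. Let $K=10/\eta$. For $j\ge0$, let $X_j$ be the set of medium items with $rK^j<|e(x)|\le rK^{j+1}$. Split $X_j$ into groups of $\lceil n/\sqrt r\rceil$ items, allowing one smaller group. Let $F_j$ be the graph on $X_j$ that joins two items if they intersect, are adjacent in $G$, or lie in the same group.

A point lies in at most $n/(rK^j)$ items of $X_j\cup X_{j+1}\cup\cdots$. An item is adjacent to at most $n/r$ medium items, since their supports are disjoint. Hence, $F_j$ has maximum degree at most $2Kn$. Two items $x,y$ of $X_j$ have at most $3n/\sqrt r$ common neighbors in $F_j$. Indeed, at most $2n/r+2\lceil n/\sqrt r\rceil$ items are adjacent to one of them or share its group. At most $n/r$ contain a common point of $x$ and $y$, and at most $|e(x)||e(y)|\le n/r^2$ meet $x$ and $y$ in distinct points. By Theorem \ref{thm:vu} with $f=\sqrt r$, and because $r$ is large, $F_j$ can be colored from any lists of size $\eta n/2$.

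Color the sets $X_j$ in decreasing order of $j$, using $P_1$ for odd $j$ and $P_2$ for even $j$. From the list of $x\in X_j$ remove the colors used on $Y$, and the points in $e(x)$ or adjacent to $e(x)$. Since $x$ is not heavy, these are at most $3\xi n$ colors. Also remove the colors of the items of $X_{j+2}\cup X_{j+3}\cup\cdots$ that intersect $x$ or are adjacent to it. These are at most $n/K+n/r$ colors. At least $\eta n/2$ colors remain, so we obtain a proper coloring with no waste. A color appears at most once in each group, and the medium items have total size at most $n^2/r$. Therefore, the items of one color have total size at most $Kn/\sqrt r+O(\sqrt n)\le2\xi n$.

There are $O(n)$ wide items, because each pair of points lies in at most one. Each point lies in $O(\sqrt n)$ of them, and each item is adjacent to $O(\sqrt n)$ of them. Put those of size at least $2\sqrt n$ in one group, which has at most $\sqrt n$ members. Split the others into $O(n^{1/4})$ groups of at most $n^{3/4}$ items.

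The list of a wide item $x$ is $P_3$ minus the colors of its neighbors. If $x$ is not heavy, we also remove the points adjacent to $e(x)\cap U$. Each list has at least $\eta n/2$ colors. Color the wide items independently and uniformly from their lists. A \emph{collision at $u$} is either a pair of wide items that contain $u$ and get the same color, or a wide item that contains $u$ and gets a color in $N(u)$.

The probabilities of all possible collisions at a given point sum to $O(1)$. For pairs this is clear. For single items it follows from $d_W(u)<2\sqrt n$ if $u\notin U$, and if $u\in U$ only heavy items contribute. The probabilities of all possible collisions involving a given item $x$ also sum to $O(1)$. This is because another item meets $e(x)$ at most once, and a point is adjacent to at most one point of $e(x)$. Let $\mu$ bound both sums; it does not depend on $\sigma$.

Choose a constant $k$ with $(4\mu)^k/(k-1)!\le1/4$. The bad events are of two kinds: two given items, adjacent or in the same group, get the same color; or $k$ given collisions occur at the same point and involve pairwise disjoint sets of items. The first kind contributes $o(1)$ to the sum in (\ref{eq:lll}). The second contributes at most $4^k\mu\cdot\mu^{k-1}/(k-1)!\le1/4$. So we can avoid all of them.

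Now take a maximal family of disjoint collisions at $u$. It involves fewer than $2k$ items, and the other wide items containing $u$ have distinct colors, all initially demanded by $u$. Thus, the waste at $u$ is at most $w_0=2k$. The items of one color have total size at most $\xi n+O(n^{3/4})$.\qed
\end{proof}

Fix such a coloring. We will have $\sigma\ge w_0$, so every surplus is positive.

\begin{lemma}\label{lem:crowded}
The remaining items that meet $U$ can be properly colored so that no crowded point has a demand, there is no new waste outside $U$, and each color is used on $O(\sqrt n)$ of these items.
\end{lemma}
\begin{proof}
We treat the points $u\in U$ in turn, using each color at most $\sigma+2$ times per point. When $u$ is reached, it demands at least $n/2$ colors, and it lies in at least as many uncolored items.

For each such item $x$, at most $4\eta n$ colors are unavailable. Indeed, apart from $P_0$, at most $2\xi n+O(\sqrt n)$ points lie in $e(x)$ or are adjacent to it. Each earlier crowded point excludes at most $r+1$ further colors, and $Y$ excludes $O(1)$. Conversely, let $c$ be a color demanded by $u$. At most $4\xi n$ points do not demand $c$, and at most $3\xi n$ vertices have color $c$. Each of these makes $c$ unavailable for at most one item containing $u$.

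By Hall's theorem, we can match the demanded colors to distinct items for which they are available. At most $\sigma+1$ items containing $u$ remain. To each of them give a color that was available for it at the start of this turn and is on none of its neighbors. The items containing $u$ are otherwise disjoint, so there is waste only at $u$.\qed
\end{proof}

We now discard the crowded points, which lie in no uncolored item. From here on, ``item'' refers to an item still uncolored at this stage, so all sizes are at most $r$. The colors in $P=P_0\cup U$ are called \emph{early}, and the other colors of $W$ are \emph{late}. We have $|P|\le4\eta n$, and the two constructions give the following.
\begin{itemize}
\item[(A1)] Each point lies in at least $(1-\eta)n$ items.
\item[(A2)] For each color $c$, at most $4\xi n$ points do not demand $c$, and at most $3\xi n$ vertices have color $c$. If $c$ is late, both numbers are $O(\sqrt n)$.
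\item[(A3)] Each point demands all but $O(\sqrt n)$ late colors. For each item, all but $O(\sqrt n)$ late colors are available.
\end{itemize}

\section{Meeting all demands for a set of colors}\label{sec:round}

In this section we work in an abstract setting. A \emph{sparse system} has a set $V$ of at most $2n$ points and at most $n^3$ items. Each item $x$ has a support $e(x)\subseteq V$ of size at most $r$, and there is a symmetric, irreflexive \emph{conflict} relation on the items. We require that each of the following is at most $\kappa$:
\begin{itemize}
\item[(S1)] the number of items containing two given points;
\item[(S2)] the number of items that contain a given point and conflict with a given item;
\item[(S3)] the number of items that conflict with two given items.
\end{itemize}
Items of size two are also called \emph{edges}.

The data of a \emph{round} are a partition of $V$ into \emph{blocks}, a set $Q$ of colors, sets $V_c\subseteq V$ for $c\in Q$, two disjoint sets $M$ and $R$ of items, and a set of \emph{options}. Some items of $M$ are declared \emph{compulsory}. The set $R$, called the \emph{reservoir}, is a simple graph, each of whose edges lies inside a block. An option is a pair $(x,c)$ with $x\in M\cup R$, $c\in Q$ and $e(x)\subseteq V_c$. A \emph{slot} is a pair $(u,c)$ with $u\in V_c$. The option $(x,c)$ \emph{covers} the slots $(u,c)$ with $u\in e(x)$.

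\begin{lemma}\label{lem:round}
There is $\gamma\in(0,1/10)$, depending only on $r$, such that the following holds for large $n$. Let $n^{0.1}\le D\le n$, $\rho=D^{-\gamma}$ and $d\ge\rho^{1/2}D$. Suppose that a round in a sparse system satisfies:
\begin{itemize}
\item[(a)] $|Q|\le2D$; each block $B$ has $|B|\ge D/\lambda$ and $|V_c\cap B|\ge|B|/2$ for all $c$; and each item of $M\cup R$ conflicts with at most $\lambda D$ items of $M\cup R$.
\item[(b)] Each item of $M$ has at most $D+D^{3/4}$ options, and at least $D-D^{3/4}$ if it is compulsory. Each slot is covered by $(1-\rho)D\pm D^{3/4}$ options with item in $M$.
\item[(c)] $R$ has maximum degree at most $D/2$, and $R[B]$ is $(d/|B|)$-thin for each block $B$. Each slot is covered by at least $0.9d$ options with item in $R$.
\end{itemize}
Then there is a set of options that uses each item at most once and each compulsory item exactly once, gives different colors to conflicting items, and covers each slot once or twice. Moreover, for each point $u$, at most $8\lambda$ slots $(u,c)$ are covered twice.
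\end{lemma}
\begin{proof}
Take $\alpha$ from Theorem \ref{thm:dp} for $k=r+2$ and $\beta=1/5$. Decreasing $\alpha$ only strengthens the hypotheses of that theorem, so assume $\alpha\le1/10$. Put $\gamma=\alpha/(2r)$. We set aside a few slots of each color and protect a sparse graph on them. Theorem \ref{thm:dp} will cover all other slots, and the protected graph will cover what is left.

Independently, label each slot \emph{ordinary}, \emph{flexible} or \emph{rigid}, with probabilities $1-\rho$, $\rho/20$ and $19\rho/20$. Let $Z_c$ be the set of points $u\in V_c$ such that $(u,c)$ is not ordinary. An option $(x,c)$ with $x\in M$ inherits the labels of the slots it covers, and receives $r-|e(x)|$ further independent labels with the same distribution. It is \emph{ordinary} if all its $r$ labels are ordinary, and \emph{flexible} if all are flexible. By (\ref{eq:conc}), (S1) and (S2), the following are likely.
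\begin{itemize}
\item[(i)] Each compulsory item has $(1-\rho)^rD\pm2D^{3/4}$ ordinary options, and each ordinary slot is covered by that many. The upper bound holds for all items of $M$.
\item[(ii)] Each compulsory item has at least $(\rho/20)^rD/2$ flexible options. Each flexible slot is covered by at most $\rho D$ flexible options.
\item[(iii)] For each slot $(u,c)$, among the options $(uv,c)$ with $uv\in R$, at least $0.04\rho d$ have $(v,c)$ flexible, and at least $0.85\rho d$ have $(v,c)$ rigid.
\item[(iv)] $|Z_c\cap B|\le1.01\rho|B|$ for each $c$ and $B$. Each item of $M\cup R$ conflicts with at most $2\lambda\rho^2D$ edges of $R[Z_c]$. Each edge of $R$ lies inside $Z_c$ for at most $3\rho^2D$ colors $c$, and meets $Z_c$ for at most $5\rho D$ colors.
\end{itemize}

We also choose, for each $c$ and $B$, a point $z(c,B)\in B$ whose slot of color $c$ is rigid, in such a way that no point is chosen more than $8\lambda$ times. To do so, reveal the labels one color at a time. By (a), at most $|B|/4$ points of $B$ have already been chosen $8\lambda$ times. So at least $|B|/4$ points of $V_c\cap B$ are eligible, and it is likely that one of them has a rigid slot. Fix labels with all these properties.

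Put $T=\rho^{-1/4}$ and $q=T/(\rho d)$. For each option $(y,c)$ with $y\in R[Z_c]$, put $y$ in a graph $J_c$ independently with probability $q$. An option $(x,c)$ is \emph{clean} if $x$ conflicts with no edge of $J_c$ disjoint from $e(x)$, and $x$ belongs to no $J_{c'}$ with $c'\ne c$. By (iv), each option is clean with probability at least
\[\pi=1-(2\lambda+3)\rho^{1/4},\]
because $q\rho^2D\le\rho^{1/4}$. Using an independent coin, \emph{keep} each clean ordinary option with the probability that makes its overall chance of being kept exactly $\pi$. Let $J'_c$ consist of the edges $y\in J_c$ such that $(y,c)$ is clean.

For a fixed item of $M$, different colors involve different random choices. For a fixed slot, (S2) shows that each choice affects at most $\kappa+1$ options covering it. Hence (\ref{eq:conc}) applies, and we may fix an outcome with these properties:
\begin{itemize}
\item[(v)] Statement (i) holds for the kept options, with $\pi(1-\rho)^rD\pm3D^{3/4}$.
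\item[(vi)] Each compulsory item has at least $(\rho/20)^rD/3$ clean flexible options. For each slot $(u,c)$, at least $0.03\rho d$ clean options $(uv,c)$ with $uv\in R$ have $(v,c)$ flexible.
\item[(vii)] Each $u\in Z_c$ has at least $0.84T$ neighbors $v$ in $J'_c$ with $(v,c)$ rigid. Each $J_c[B]$ satisfies (\ref{eq:thin}) with $p=d/|B|$.
\end{itemize}

\begin{claimnum}\label{claim:pm}
Let $Z\subseteq Z_c\cap B$ have even size and contain all but at most three of the points $v\in B$ with $(v,c)$ rigid. Then $J'_c[Z]$ has a perfect matching.
\end{claimnum}
\begin{proof}
Otherwise, by Tutte's theorem, removing some set $S$ from $J'_c[Z]$ leaves $h\ge|S|+2$ components. Let $I$ be the union of the $\lfloor h/2\rfloor$ smallest ones. Then $|S|\le2|I|$ and $|I|\le(|Z|-|S|)/2$. Since $|S|\le|Z|/2$, we get $|I|+|S|\le3|Z|/4$. By (iv), $pq|Z|\le1.01T$. So (vii) gives
\[0.83T|I|\le e(I,I\cup S)\le(0.79T+8\kappa)|I|,\]
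which is impossible because $T$ is at least a fixed positive power of $n$.\qed
\end{proof}

Represent an option by the set consisting of its item and the slots it covers, padded to size $r+2$ with new vertices of its own. Let $G_1$ consist of the kept options. Let $G_2$ consist of the clean flexible options of compulsory items, and of the clean options with item in $R$ that cover one ordinary and one flexible slot. Let $A$ consist of the compulsory items and the ordinary slots. In $\Gamma$, join two disjoint options if they have the same color and conflicting items.

We check Theorem \ref{thm:dp} with $D'=\pi(1-\rho)^rD+3D^{3/4}=(1-o(1))D$. We have $A=V(G_1)\cap V(G_2)$, and each edge of $G_2$ has exactly one vertex in $A$. Condition 1 follows from (v). By (vi) and the choice of $\gamma$, the vertices of $A$ have degree at least $(D')^{1-\alpha}$ in $G_2$. A flexible slot has degree at most $\rho D+D/2$ in $G_2$, and an edge of $R$ has degree at most $5\rho D$. This gives condition 2. Condition 3 follows from (a), and condition 4 from (S1)--(S3). We obtain a conflict-free set of clean options that uses all compulsory items. It covers every ordinary slot, no rigid slot, and no slot twice.

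Now fix $c$ and $B$. Let $Z$ be the set of points of $V_c\cap B$ whose slot of color $c$ is still uncovered. If $|Z|$ is even, give color $c$ to a perfect matching of $J'_c[Z]$, using Claim \ref{claim:pm}. If $|Z|$ is odd, let $z=z(c,B)$. By (vii) and (S2), there are two edges $zv,zv'\in J'_c$ that do not conflict and have $(v,c)$ and $(v',c)$ rigid. Give color $c$ to these edges and to a perfect matching of $J'_c[Z\setminus\{z,v,v'\}]$.

All the options used are clean. So no edge of $R$ is used for two colors. Also, apart from the pairs $zv,zv'$, the items of color $c$ are pairwise disjoint, so cleanness excludes every conflict involving an edge of $J'_c$. Only slots of the form $(z(c,B),c)$ are covered twice.\qed
\end{proof}

\section{Finding the b-coloring}\label{sec:rounds}

We return to the situation at the end of Section \ref{sec:exc}. Take $\gamma$ from Lemma \ref{lem:round}. Fix an integer $L$ such that $\theta=0.9/(L-1)<\gamma/20$, and set
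\[\sigma=w_0+8\lambda(L+1).\]
We will run $L+1$ rounds, each of which adds at most $8\lambda$ to the waste at any point. Hence, every surplus will stay between $1$ and $\sigma+1$.

The reservoirs must come from a dense graph of items of size two, and such a graph need not exist. We create one by gluing items of size one in pairs. A glued item has the union of the two supports, and both its halves receive the same color. Two items \emph{conflict} if a vertex of one is adjacent to a vertex of the other. Thus, each item conflicts with at most $2m$ others.

\begin{lemma}\label{lem:glue}
After adding dummy points and gluing some items, we obtain a sparse system, a partition of its points into blocks of sizes between $\varepsilon n/4$ and $\varepsilon n/2$, and a simple graph $H$ of items, each inside a block, such that:
\begin{itemize}
\item[(H1)] $H[B]$ has minimum degree at least $0.9997|B|$, for each block $B$;
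\item[(H2)] if $v$ demands $c$, then $c$ is unavailable for at most $10\xi n$ edges of $H$ at $v$;
\item[(H3)] if $v$ demands a late color $c$, then $c$ is unavailable for $O(\kappa\sqrt n)$ items containing $v$.
\end{itemize}
Property (A3) remains true.
\end{lemma}
\begin{proof}
A point is \emph{loose} if it lies in at least $\varepsilon n$ items of size one, and \emph{tight} otherwise. Suppose that a tight point lies in $a$ items of size two and $a'$ bigger ones. Then $a+2a'\le n$ and, by (A1), $a+a'\ge(1-\eta-\varepsilon)n$. Hence $a\ge(1-3\varepsilon)n$.

Call a loose point \emph{remote} if there are more than $\sqrt\varepsilon\,n$ tight points to which it is not joined by an item of size two. There are at most $3\sqrt\varepsilon\,n$ remote points. Two points are \emph{compatible} if they are so joined, or if both are loose. A point that is not remote is incompatible with at most $\sqrt\varepsilon\,n$ points. Distribute the non-remote points randomly into $3/\varepsilon$ blocks. It is likely that the sizes are as required, and that each point of a block $B$ is incompatible with at most $2\sqrt\varepsilon|B|$ points of $B$. Split the remote points into blocks of size $\lceil\varepsilon n/4\rceil$, filling the last block with dummy points. A dummy point demands all $n$ colors and lies in $n+\sigma+1$ new items of size one, which have no neighbors. In particular, it is loose.

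For each loose point $u$, independently choose a uniformly random injection $\psi_u$ from the other loose points of its block to the items with support $\{u\}$. For loose points $u,v$ in the same block, glue $\psi_u(v)$ and $\psi_v(u)$ unless they are adjacent. A vertex outside $W$ is adjacent to at most one item with support $\{u\}$, so it is adjacent to $\psi_u(v)$ with probability at most $1/(\varepsilon n)$. It is likely that each of the following is at most $\log^2n$:
\begin{enumerate}
\item for a point $v$, the number of $u$ such that $\psi_u(v)$ is adjacent to $\psi_v(u)$;
\item for a point $v$ and $y\in X\cup Y$, the number of $u$ with $\psi_u(v)\in N(y)$;
\item for distinct $y,y'\in X$, the number of pairs $(u,v)$ with $\psi_u(v)\in N(y)$ and $\psi_v(u)\in N(y')$.
\end{enumerate}
The first two are sums of independent indicators with bounded mean, after conditioning on $\psi_v$. For the third, reveal the injections one at a time. A revealed point has at most two partners with which it can still complete a counted pair, one through $y$ and one through $y'$. So the conditional probabilities of completing a pair always sum to $O(1/\varepsilon)$. Each step completes at most two pairs, and the Chernoff bound for adapted indicators applies.

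Two points now lie in at most two items. Statements 2 and 3, together with $C_4$-freeness, give (S2) and (S3). Let $H$ have one item of size two for each pair of points in a block that is joined by such an item. Statement 1 gives (H1).

Suppose that $v$ demands $c$. Then $c$ is unavailable for an item containing $v$ only in three cases: the item contains a point that does not demand $c$; its vertex that contains $v$ has a neighbor of color $c$; or it is glued and its other half $\psi_u(v)$ has such a neighbor, where $u$ demands $c$. By (A2), the first two cases account for at most $7\xi n$ edges of $H$. For each $u$, the third has probability at most $3\xi/\varepsilon$, so it is likely to account for at most $3\xi n$ edges. This proves (H2). For late $c$, the same three cases give (H3), by (A2) and statement 2. Gluing at most doubles the bounds in (A3).\qed
\end{proof}

\begin{lemma}\label{lem:early}
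One round meets all demands for early colors. Afterwards, the uncolored edges of $H$ contain a spanning subgraph $H'$ that is regular of degree $h_B\ge0.994|B|$ on each block $B$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:round} with $Q=P$, $D=\varepsilon n/10$ and $d=\rho^{1/2}D$. Let $V_c$ be the set of points that demand $c$. Put each edge of $H[B]$ in $R$ with probability $d/|B|$, and let its options be the available early colors. By (H1) and (H2), condition (c) is likely.

Let $M=E(H)\setminus R$, with no compulsory items. For each $c$ and $B$, the edges of $M$ for which $c$ is available form a graph on $V_c\cap B$ of minimum degree at least $0.999|B|$. By Theorem \ref{thm:reg}, it has a spanning regular subgraph whose degree is within $2$ of $(1-\rho)D$. Take its edges as the options of color $c$. Since $|P|\le D$, condition (b) holds. Condition (a) follows from (A2) and $2m\le\lambda D$.

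The round colors at most $4\eta n+8\lambda$ edges at each point. So Theorem \ref{thm:reg} also provides $H'$.\qed
\end{proof}

This round does not change the demands for late colors or their availability. We now prepare the remaining $L$ rounds. Let $N$ be the number of late colors, and put
\[D_j=n^{1-(j-1)\theta}\ \ (2\le j\le L),\qquad D_1=N-\sum_{j=2}^LD_j,\qquad D_{L+1}=\lceil n^{0.1-\theta}\rceil.\]
Note that $D_L=n^{0.1}$ and $D_1\ge n/2$. For $1\le j\le L$, let $\rho_j=D_j^{-\gamma}$ and
\[d_j=D_{j+1}+\rho_jD_j-\rho_{j+1}D_{j+1},\]
where $\rho_{L+1}=0$. By the choice of $\theta$, we have $d_j=(1+o(1))D_{j+1}\ge\rho_j^{1/2}D_j$. Also,
\begin{equation}\label{eq:sum}
\sum_{i=j}^Ld_i=\rho_jD_j+\sum_{i=j+1}^{L+1}D_i.
\end{equation}

\begin{lemma}\label{lem:prep}
There are a partition $Q_1,\ldots,Q_L$ of the late colors, a partition of the blocks into \emph{cells} of size $(1+o(1))D_L$, and edge-disjoint subgraphs $R_1,\ldots,R_L$ of $H'$, with the following properties for $1\le j\le L$. (We set $R_0=\emptyset$.)
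\begin{itemize}
\item[(B1)] $|Q_j|=D_j\pm D_j^{0.6}$. Each point demands all but $D_j^{0.6}$ colors of $Q_j$. For each item, all but $D_j^{0.6}$ colors of $Q_j$ are available.
\item[(B2)] All degrees in $R_j$ are $d_j\pm D_j^{0.6}$. For $j<L$, $R_j[B]$ is $(d_j/|B|)$-thin for each block $B$. The edges of $R_L$ lie inside cells, and $R_L[S]$ is $(d_L/|S|)$-thin for each cell $S$.
\item[(B3)] Each item conflicts with at most $\lambda D_j$ edges of $R_{j-1}\cup R_j$.
\item[(B4)] Each late color $c$ is demanded by at least half of the points of each cell. If $v$ demands $c$, then $c$ is unavailable for at most $D_j^{0.6}$ edges of $R_{j-1}\cup R_j$ at $v$.
\item[(B5)] No two edges of $R_L$ in the same cell conflict.
\end{itemize}
\end{lemma}
\begin{proof}
Put each late color in $Q_j$ with probability $D_j/N$, independently. Since $\sqrt n\,D_j/n\le\sqrt{D_j}$, (B1) follows from (A3) and (\ref{eq:conc}).

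Put each point of $B$ independently in one of $k_B=\lceil|B|/D_L\rceil$ cells. By (S2), the edges of $H'$ that conflict with a given item form a graph of maximum degree at most $\kappa$. So (\ref{eq:conc}) makes the following statements likely.
\begin{itemize}
\item The cells have size $(1+o(1))D_L$. Each point of $B$ has $h_B/k_B\pm D_L^{0.55}$ neighbors of $H'$ in its cell.
\item Each item conflicts with at most $9D_L/\varepsilon$ edges of $H'$ that lie inside cells.
\item An edge of $H'$ inside a cell conflicts with at most $\kappa^3$ edges of $H'$ in that cell. Here, at most $2\kappa$ conflicting edges meet it, and the expected number of others is $O(n/k_B^2)=o(1)$.
\item For each late $c$, at most $\kappa^3$ points of a cell do not demand $c$. If $v$ demands $c$, then $c$ is unavailable for at most $\kappa^3$ edges of $H'$ at $v$ inside its cell. These bounds come from (A2) and (H3).
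\end{itemize}

Fix such cells, and let $p_B=d_Lk_B/h_B=O(n^{-\theta})$. Independently, mark each edge of $H'[B]$ that lies inside a cell with probability $1.001p_B$. Discard a marked edge if it conflicts with a marked edge of its cell. This has conditional probability $o(1)$. So we can discard further edges, with independent coins, in such a way that each edge inside a cell survives with probability exactly $p_B$. The survivors form $R_L$, and (B5) holds. By (S2), each mark affects at most $\kappa+1$ edges at a given point, so (\ref{eq:conc}) gives the degrees in $R_L$. Thinness is likely because $1.001p_B\le1.01d_L/|S|$.

Finally, put each edge of $H'[B]-R_L$ in at most one of $R_1,\ldots,R_{L-1}$, independently, choosing $R_j$ with probability $d_j/h_B\le1.01d_j/|B|$. The expected degrees are $d_j(1-O(n^{-0.9}))$, which gives (B2). For $j\le L$, an edge lands in $R_{j-1}$ with probability at most $5D_j/(\varepsilon n)$. The same bound holds for $R_j$ when $j<L$. Thus, (B3) follows from the bound $2m$ on conflicts, and (B4) follows from (H3), using (\ref{eq:conc}) and the properties of the cells.\qed
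\end{proof}

\begin{proof}[of Theorem \ref{thm:main}]
Choose pairwise disjoint sets $C_S\subseteq Q_1$ of $D_{L+1}$ colors, one for each cell $S$. We require that each color of $C_S$ is demanded by all points of $S$ and is available for all edges of $R_L[S]$. This can be done greedily. By (B1), the requirement excludes $O(n^{0.2}\cdot n^{0.6})$ colors for each cell, and only $O(n^{1-\theta})$ colors are chosen in total.

For $j=1,\ldots,L$ in turn, we apply Lemma \ref{lem:round} with $Q=Q_j$, $D=D_j$, $R=R_j$ and $d=d_j$. We use the blocks for $j<L$, and the cells for $j=L$. The set $M$ consists of all uncolored items outside $R_j\cup\cdots\cup R_L$, and all of them are compulsory. The set $V_c$ consists of the points that demand $c$, and the options are given by availability.

There is one exception, in round 1. For each cell $S$ and each $c\in C_S$, we remove $S$ from $V_c$. We also remove every option $(x,c)$ such that $x$ meets $S$ or conflicts with an edge of $R_L[S]$. By (B3), an item loses $O(D_LD_{L+1})$ options in this way. By (S1) and (S2), a remaining slot loses $O(\kappa D_L^2)$. Both losses are at most $D_1^{0.6}$.

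Let us verify the hypotheses in round $j$. Earlier rounds used other colors, and did not touch $R_j,\ldots,R_L$. So (B1)--(B4) still apply to the colors of $Q_j$. For $j\ge2$ we have $M\subseteq R_{j-1}$, since all items of the previous set $M$ were compulsory. Condition (a) follows from (B1), (B3) and (B4), using $2m\le\lambda D_1$ in round 1. Condition (c) follows from (B2) and (B4). The part of (b) about items follows from (B1).

It remains to count the options at a slot $(u,c)$. The point $u$ still demands almost all colors of $Q_j\cup\cdots\cup Q_L$. If $j\ge2$, its only other demands are the set $C_S$ of its cell. By (B1), it therefore demands $\sum_{i=j}^{L+1}D_i+O(D_j^{0.6})$ colors. Its surplus is bounded, so the same expression counts the uncolored items containing $u$. Subtracting the reservoirs, and using (B2) and (\ref{eq:sum}), we find that $u$ lies in
\[(1-\rho_j)D_j+O(D_j^{0.6})\]
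items of $M$. All but $O(D_j^{0.6})$ of them have the option of color $c$, by (H3) for $j=1$ and by (B4) for $j\ge2$. This proves (b).

After round $L$, all uncolored items belong to $R_L$, and each point of a cell $S$ demands exactly the colors of $C_S$. Every surplus is at least $1$. So the uncolored edges in $S$ form a simple graph of minimum degree at least $D_{L+1}+1$. By Theorem \ref{thm:gupta}, they can be partitioned into $D_{L+1}$ edge covers of $S$. Give each cover its own color of $C_S$.

The result is a proper coloring. Indeed, these colors were available at the start, and round 1 gave them to no item in conflict with $R_L[S]$. They are not used on the last edges of any other cell, and (B5) excludes conflicts inside $S$. All items are now colored, and no demand remains. Delete the dummy points and items, and separate the glued items. Lemma \ref{lem:ext} gives $b(G)\ge n=m-O(1)$.\qed
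\end{proof}

\section{Graphs without $K_{2,t}$}

When two points may share several items, there need not be any item of size one or two, and the previous argument does not apply. If we can afford to lose $\delta m$ colors, however, a single application of Theorem \ref{thm:dp} is enough.

\begin{proof}[of Theorem \ref{thm:k2t}]
Assume $\delta\le1/10$, and let $m=m(G)$ be large. Let $W_0$ consist of $m$ vertices of largest degree. Let $Y_1$ be the set of vertices with more than $m^{0.6}$ neighbors in $W_0$. Any $s$ of these neighborhoods have total size at most $m+t\binom s2$, so $|Y_1|=O(m^{0.4})$. Choose $W\subseteq W_0\setminus Y_1$ of size $n=\lceil(1-\delta)m\rceil$, and let $Y=(W_0\cup Y_1)\setminus W$.

Give each $w\in W$ color $w$. The graph $G[Y]$ is $K_{2,t}$-free and has at most $m$ vertices, so it is $O(\sqrt m)$-degenerate. Color it with $O(m^{0.6})$ new colors, each used at most $m^{0.4}$ times. Let $q=n+O(m^{0.6})$ be the total number of colors.

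Put $r=\lceil8t/\delta\rceil$. Each $w\in W$ has $m-O(m^{0.6})$ or more neighbors outside $W\cup Y$. At most $tm/r$ of them have more than $r$ neighbors in $W$. So there is a set $X_0$ of $O(m^2)$ vertices outside $W\cup Y$, each with between $1$ and $r$ neighbors in $W$, that contains at least $(1-\delta/6)m$ neighbors of each $w$.

Declare each vertex of $X_0$ \emph{spare} with probability $\delta/4$. We may assume that each $w$ has at least $\delta m/5$ spare neighbors, and at least $q$ other neighbors in $X_0$. Each $w$ selects exactly $q$ of the latter, and $e(x)$ denotes the set of vertices that selected $x$. As in Section \ref{sec:rep}, enlarge $X_0$ to a set $X$ of $O(m^2)$ vertices outside $W\cup Y$, so that every vertex outside $W\cup Y\cup X$ has at most $2m/3$ neighbors in $X$.

The slots are now all pairs $(w,c)$ with $w\in W$ and $c\ne w$. An option is a pair $(x,c)$ such that $x\in X$ has no neighbor of color $c$. Each $x$ has $q-O(m^{0.6})$ options. For each slot $(w,c)$, all but $tm^{0.4}$ neighbors $x\in X$ of $w$ have the option $(x,c)$. Introduce a new symbol $x^*$ for each $x\in X$. Independently, give each option $(x,c)$ one of three equally likely roles:
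\begin{enumerate}
\item it becomes the edge $\{x^*\}$ of $G_1$;
\item it becomes the edge $\{x^*\}$ of $G_2$;
\item if $x$ was selected, it becomes the edge $\{x\}\cup\{(w,c):w\in e(x)\}$ of $G_1$; if $x$ is spare, it becomes the edge $\{x,(w,c)\}$ of $G_2$, for a uniformly random $w\in N(x)\cap W$; otherwise, it is dropped.
\end{enumerate}
Pad each edge to size $r+2$ with vertices of its own. Let $A$ consist of the slots and the symbols $x^*$. In $\Gamma$, join disjoint edges that come from options $(x,c)$ and $(y,c)$ with $xy\in E(G)$.

It is likely that the vertices of $A$ have degree $q/3+O(m^{0.6})$ in $G_1$ and $\Omega(m)$ in $G_2$, and that all other degrees are at most $q/3+O(m^{0.6})$. The graph $\Gamma$ has maximum degree less than $m$. Each option gives at most one edge, so the quantities in condition 4 of Theorem \ref{thm:dp} are at most $t$. Hence, that theorem applies with $D=q/3+m^{0.7}$ and $\beta=1/5$.

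Give $x$ the color of the matching edge that contains $x$, if there is one, and otherwise the color of the edge that contains $x^*$. The coloring is proper, and every vertex of $W$ realizes its color. Each uncolored vertex has at least $m/5$ allowed colors. It has degree less than $m$, and its neighborhood spans at most $tm$ edges. So Theorem \ref{thm:vu} completes the coloring.

Finally, while some color is realized by no vertex, move the vertices of that color to other classes. The vertices of $W$ are never moved, and they keep realizing their colors. We end with a b-coloring that has at least $n$ colors.\qed
\end{proof}

\begin{corollary}\label{cor:dich}
Let $F$ be a connected graph. The $F$-free graphs satisfy $b(G)=(1-o(1))m(G)$, as $m(G)\to\infty$, if and only if $F$ is a subgraph of $K_{2,t}$ for some $t$.
\end{corollary}
\begin{proof}
One direction is Theorem \ref{thm:k2t}. For the other, let $G$ be the disjoint union of $s\ge3$ copies of $K_{2,2s-1}$. If $F$ is contained in no $K_{2,t}$, then $G$ is $F$-free. Also, $m(G)=2s$. With more than three colors, only the vertices of degree $2s-1$ can realize a color. The two such vertices in one copy have the same neighborhood, so they cannot realize different colors. Hence, $b(G)\le s=m(G)/2$.\qed
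\end{proof}

\end{document}
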